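\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\C}{\mathcal{C}}

\title{\textbf{A short proof that self-ordered choice models\\ are lattices, and conversely}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A model of individual behavior is self-ordered if, whenever it accounts for
the choice frequencies of a population, it can do so with individuals who are
ranked from highest to lowest by what they choose. Yildiz showed that these
are exactly the models closed under taking, menu by menu, the higher and the
lower of two choices. We give a proof of a few lines. One formula builds the
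ranked population out of the original one with these two operations, so the
new individuals obey the model by construction. A check on a single menu then
shows that the frequencies have not changed.
\end{abstract}

\section{Introduction}

An analyst often knows what fraction of a population picks each alternative
from each menu, but cannot follow any one person across menus. Many
distributions of behavioral types fit such data. She can single out one of
them by asking that the types be ordered, so that a higher type makes a weakly
higher-ranked choice from every menu. The ordered types, however, may be ones
that her model of behavior forbids.

\citet{yildiz} calls a model \emph{self-ordered} if this never happens for
data that the model can generate. His main theorem says that a model is
self-ordered exactly when it is a \emph{lattice}: along with any two types, it
contains their menu-by-menu maximum (the \emph{join}) and minimum (the
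\emph{meet}). The substantial direction is that every lattice is self-ordered.
The original proof constructs the ordered types from the data, and must then
work to show that they lie in the model.

We construct them from the model instead. Start with any population of
admissible types that fits the data, and fix a quota $r\in(0,1]$. For each
group that makes up at least a fraction $r$ of the population, take the meet
of its members. Then take the join of all these meets. The resulting type is
admissible, since only joins and meets were used. It falls as the quota rises,
since fewer groups qualify. It chooses $x$ or higher from a menu exactly when
at least a fraction $r$ of the population does, so a uniformly drawn quota
reproduces the data. These three observations are the whole argument.

\begin{example}
\label{ex:insurance}
Households choose a coverage level $3>2>1$ from each of three menus: home, car
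and travel insurance. Suppose that the types $u=(3,1,2)$, $v=(2,3,1)$ and
$w=(1,2,3)$ have shares $\frac25$, $\frac25$ and $\frac15$. No two of them are
comparable. Enlarging a group can only lower its meet, so it is enough to list
the minimal groups that reach each quota.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
Quota & Minimal groups & Join of their meets & Choices\\ \hline
$(0,\frac15]$ & $\{u\},\{v\},\{w\}$ & $u\vee v\vee w$ & $(3,3,3)$\\
$(\frac15,\frac25]$ & $\{u\},\{v\}$ & $u\vee v$ & $(3,3,2)$\\
$(\frac25,\frac35]$ & $\{u,v\},\{u,w\},\{v,w\}$ &
  $(u\wedge v)\vee(u\wedge w)\vee(v\wedge w)$ & $(2,2,2)$\\
$(\frac35,\frac45]$ & $\{u,v\}$ & $u\wedge v$ & $(2,1,1)$\\
$(\frac45,1]$ & $\{u,v,w\}$ & $u\wedge v\wedge w$ & $(1,1,1)$
\end{tabular}
\end{center}
The five types in the last column are ordered. With a share of $\frac15$ each,
they give the original frequencies on all three menus. The third column shows
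that they belong to every lattice containing $u$, $v$ and $w$.
\end{example}

\subsection{Related literature}

The theorem and the framework are due to \citet[Theorem~1]{yildiz}, whose
proof is the only one of this theorem that we know in the literature. Ordered
representations were studied by \citet*{scrum} for rational types and by
\citet{prc} for arbitrary types. \citet*{cmy} identify them with the
comonotonic coupling. From \citet{yildiz} we retain the use of one uniform
draw for all menus, and the even mixture of two types in the \emph{only if}
direction.

The closest precedent for our argument is in matching theory. \citet{teo}
showed that if each man sorts his partners in a list of stable matchings and
takes the $k$th best, the outcome is again a stable matching. \citet{fleiner}
and \citet{klaus} obtained results of this kind from the lattice structure of
the stable set. Our construction extends the same sorting idea from equal
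weights to arbitrary real weights. Ordered decompositions of random stable
matchings are studied by \citet{dogan} and \citet*{juarez}.

The join of meets that we use is also classical. With equal weights it is the
max--min expression for an order statistic. In general it is the lattice
polynomial of a family of winning coalitions \citep{monjardet}, or a Sugeno
integral with respect to a $\{0,1\}$-valued capacity. \citet{marichal}
computes distributions of lattice polynomials by comparing them with a
threshold, as we do in Step~2 below. Our contribution is to observe that this
one expression, with a random quota, proves the lattice characterization. The
proof invokes none of the results cited above.

\section{Self-ordered choice models}

We work in the setting of \citet{yildiz}. There is a finite set $X$ of
alternatives and an arbitrary nonempty collection $\Omega$ of \textbf{menus},
which are subsets of $X$ with two or more elements. Each menu $S$ carries its
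own strict linear order $>_S$, its \textbf{primitive ordering}, with weak
version $\geq_S$. No relation between the orderings of different menus is
assumed.

A \textbf{choice type} $c$ picks an element $c(S)\in S$ from each
$S\in\Omega$. A \textbf{choice model} is a nonempty subset $\mu$ of the set
$\C$ of all types. We write $c\trianglerighteq c'$ if $c(S)\geq_S c'(S)$ for
all $S$, and $c\vartriangleright c'$ if in addition $c\neq c'$. The
\textbf{join} $c\vee c'$ and the \textbf{meet} $c\wedge c'$ pick from each $S$
the $>_S$-maximum and the $>_S$-minimum of $\{c(S),c'(S)\}$, respectively.

A \textbf{probabilistic choice function} $\rho$ gives a probability
distribution $(\rho_x(S))_{x\in S}$ on each menu $S$. A distribution $p$ on
$\C$ \textbf{represents} $\rho$ if $p\{c: c(S)=x\}=\rho_x(S)$ whenever
$x\in S\in\Omega$. A distribution on a finite linearly ordered set is
determined by its upper tails, so this is the same as
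\begin{equation}
\label{eq:tails}
p\{c: c(S)\geq_S x\}=F_S(x)\quad\text{whenever } x\in S\in\Omega,
\qquad\text{where } F_S(x)=\sum_{y\geq_S x}\rho_y(S).
\end{equation}
A representation is \textbf{ordered} if its support can be listed as
$c^1\vartriangleright\cdots\vartriangleright c^k$. We write $\Delta(\mu)$ for
the set of all $\rho$ that have a representation with support in $\mu$.

\begin{definition}[Self-Ordered Choice Model]
A choice model $\mu$ is \textbf{self-ordered} if each $\rho\in\Delta(\mu)$ has
an ordered representation with support in $\mu$.
\end{definition}

\begin{definition}[Lattice]
A choice model $\mu$ is a \textbf{lattice} if $c\vee c'\in\mu$ and
$c\wedge c'\in\mu$ whenever $c,c'\in\mu$.
\end{definition}

\subsection{Proof of the lattice equivalence}

\begin{theorem}[\citealp{yildiz}]
\label{thm:main}
For any collection of menus and any primitive orderings, a choice model is
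self-ordered if and only if it is a lattice.
\end{theorem}

\begin{proof}
\emph{Only if.} Let $c,c'\in\mu$. Their even mixture has an ordered
representation with support
$c^1\vartriangleright\cdots\vartriangleright c^k$ in $\mu$. On each menu $S$,
the alternatives chosen with positive probability form the set
$\{c(S),c'(S)\}=\{c^1(S),\dots,c^k(S)\}$. Taking its maximum and its minimum
gives $c\vee c'=c^1\in\mu$ and $c\wedge c'=c^k\in\mu$.

\medskip
\noindent\emph{If.} Let $\mu$ be a lattice, and let $p$ represent $\rho$ with
support $P\subseteq\mu$.

\medskip
\noindent\textbf{Step 1 (Build a chain in the model).} For $r\in(0,1]$, put
\begin{equation}
\label{eq:formula}
c_r=\bigvee_{\substack{A\subseteq P\\ p(A)\geq r}}\ \bigwedge_{c\in A}c .
\end{equation}
The set $A=P$ qualifies and the empty set does not, so all joins and meets
here are finite and nonempty. Hence $c_r\in\mu$. Raising $r$ only removes
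terms from the join, so $c_r\trianglerighteq c_s$ for $r\leq s$.

\medskip
\noindent\textbf{Step 2 (Check one menu).} Let $x\in S\in\Omega$. By
\eqref{eq:formula}, $c_r(S)\geq_S x$ holds exactly when the set
$\{c\in P: c(S)\geq_S x\}$ has a subset $A$ of weight at least $r$, that is,
when its own weight is at least $r$. By \eqref{eq:tails}, this says that
\begin{equation}
\label{eq:key}
c_r(S)\geq_S x\quad\Longleftrightarrow\quad r\leq F_S(x).
\end{equation}
For $r$ uniform on $(0,1]$, this event has probability $F_S(x)$. So the
distribution of $c_r$ represents $\rho$. By Step~1, it is ordered and has
support in $\mu$.
\end{proof}

Uniqueness is not part of the statement of Theorem~\ref{thm:main} and was not
used in its proof. Since it is the reason for studying ordered
representations, we record that it follows from \eqref{eq:key}.

\begin{corollary}[Uniqueness]
\label{cor:unique}
If $\mu$ is a lattice and $\rho\in\Delta(\mu)$, then the distribution of $c_r$
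is the only ordered representation of $\rho$ among all distributions on $\C$.
\end{corollary}

\begin{proof}
Take an ordered representation with support
$c^1\vartriangleright\cdots\vartriangleright c^k$. Let $W_i$ be the total
weight of $c^1,\dots,c^i$, with $W_0=0$, and let $r\in(W_{i-1},W_i]$. For
$x\in S\in\Omega$, the types that choose $x$ or higher from $S$ form an
initial segment $c^1,\dots,c^j$, possibly empty, so $F_S(x)=W_j$. Hence
\[
c^i(S)\geq_S x\iff i\leq j\iff r\leq W_j\iff c_r(S)\geq_S x .
\]
Thus $c_r=c^i$ throughout $(W_{i-1},W_i]$, an interval whose length is the
weight of $c^i$.
\end{proof}

The set $\C$ is a lattice, and every $\rho$ lies in $\Delta(\C)$, as one sees
by drawing choices independently across menus. The case $\mu=\C$ therefore
gives the existence and uniqueness theorem of \citet{prc}.

\section{Discussion}

\subsection{Comparison with other arguments}

The proof in \citet{yildiz} has four parts.
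\begin{enumerate}
\item It stacks the choice probabilities of each menu in $(0,1]$ and reads off
a type at each common quantile.
\item It proves, by induction over sets of menus with a three-term median,
that a type lies in a lattice $\mu$ if on each pair of menus it agrees with
some member of $\mu$. This lemma is an instance of the interpolation theorem
of \citet{baker}.
\item For each quantile and each pair of menus, it uses two inequalities
between interval endpoints to find admissible types that bound the quantile
type in opposite directions.
\item It combines these bounds with two auxiliary joins and a meet to verify
the hypothesis of the lemma.
\end{enumerate}
By \eqref{eq:key}, our $c_r$ is the same quantile type. Defining it by
\eqref{eq:formula} replaces the first part and makes the other three
unnecessary. In particular, we never need to look at two menus together.

Two other routes are natural. The first is the uncrossing method of
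combinatorial optimization \citep[e.g.,][]{edmonds}, which moves weight from
two incomparable types to their join and meet. With real weights, one must
show that such moves lead to a chain. The usual way is to construct a strictly
supermodular function and to maximize its expectation over the compact set of
representations. The second route replicates types in proportion to their
weights and then sorts them, as in the matching literature. That covers
rational weights, and a further argument is needed for real ones. Formula
\eqref{eq:formula} needs no objective function, compactness, replication or
limit, and it displays the types that result.

\subsection{Infinite domains}

The proof uses finiteness only through the support $P$. Suppose that $X$ and
$\Omega$ are arbitrary, and that representations are required to have finite
support. Then \eqref{eq:formula} is still a finite expression with finitely
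many values. On each menu $S$, the choice $c_r(S)$ lies in the finite set
$\{c(S):c\in P\}$, so upper tails still determine its distribution.
Theorem~\ref{thm:main} therefore holds in this setting with the same proof,
and with no completeness assumption on $\mu$.

\section{Final comments}

The ordered types have two descriptions. Formula \eqref{eq:formula} builds
them from an admissible population, and shows that they satisfy every
restriction that joins and meets preserve. Equivalence \eqref{eq:key} gives
them in terms of the data, and shows that the starting population is
irrelevant. The first description may have exponentially many terms, but it
never has to be evaluated: an analyst can compute the types from the second
and rely on the first to know that they lie in her model.

\end{document}
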